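\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\bm{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A short proof of the multiscale coupling for $\cP(\phi)_2$ models on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Barashkov, Gunaratnam and Hofstetter which couples the $\cP(\phi)_2$ measure on the unit torus to the Gaussian free field at all scales.

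The coupling is obtained by a change of measure. Its drift is a martingale whose terminal value is the Wick-ordered force $\wick{\cP'(\phi)}$, so all regularity estimates follow from one moment bound for this force under the $\cP(\phi)_2$ measure. No potential cut-off, variational formula or Besov space is needed. The argument also gives moments of every order for the difference field in $H^\alpha$, $\alpha<2$, in place of small fractional moments.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and main result}

Let $\Omega=\R^2/\Z^2$ be the unit torus. For $1/\epsilon\in\N$, let $\Omega_\epsilon=\Omega\cap\epsilon\Z^2$ and $X_\epsilon=\R^{\Omega_\epsilon}$. Fix a mass $m>0$ and put
\[
A=-\Delta^\epsilon+m^2,\qquad \Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}\big(f(y)-f(x)\big).
\]
The discrete Gaussian free field (GFF) is the centred Gaussian measure $\nu^{\GFF_\epsilon}$ on $X_\epsilon$ with covariance $A^{-1}$; our normalisations are given in Section~\ref{ssec:notation}. Its variance $\sigma_0^2$ at a site diverges logarithmically as $\epsilon\to0$. Wick powers are defined by
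\begin{equation}\label{eq:hermite}
\wick{\phi^n(x)}=H_n(\phi(x);\sigma_0^2),\qquad
\sum_{n\ge0}\frac{z^n}{n!}H_n(y;\sigma^2)=e^{zy-z^2\sigma^2/2}.
\end{equation}
Fix a polynomial $\cP(y)=\sum_{n=1}^Na_ny^n$ with $N$ even and $a_N>0$. The lattice $\cP(\phi)_2$ measure is
\begin{equation}\label{eq:nu}
\nu^{\cP_\epsilon}(d\phi)=Z^{-1}e^{-v_0(\phi)}\,\nu^{\GFF_\epsilon}(d\phi),\qquad
v_0(\phi)=\epsilon^2\sum_{x\in\Omega_\epsilon}\sum_{n=1}^Na_n\wick{\phi^n(x)},
\end{equation}
where $Z$ is the normalising constant.

Scales are introduced through the Pauli--Villars covariances
\begin{equation}\label{eq:pv}
c_t=(A+1/t)^{-1},\qquad \dot c_t=\frac{d}{dt}c_t=(1+tA)^{-2},\qquad c_0=0,\qquad c_\infty=A^{-1}.
\end{equation}
Write $C_0([0,\infty),S)$ for the space of continuous paths in a normed space $S$ that vanish at $t=\infty$, with the supremum norm. By a \emph{decomposed GFF} we mean a process in $C_0([0,\infty),X_\epsilon)$ with independent centred Gaussian increments, the increment between $s\le t\le\infty$ having covariance $c_t-c_s$. An example is $\int_t^\infty\dot c_s^{1/2}\,dW_s$, with $W$ a standard Brownian motion in $X_\epsilon$. The value of such a process at $t=0$ has law $\nu^{\GFF_\epsilon}$.

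We prove the following form of the main theorem of Barashkov, Gunaratnam and Hofstetter \cite{BGH}. The discrete Sobolev norms are defined in Section~\ref{ssec:fourier}.

\begin{theorem}\label{thm:main}
For each $\epsilon$, let $\Phi^{\GFF_\epsilon}$ be a decomposed GFF. On the same probability space there are processes $\Phi^{\cP_\epsilon},\Phi^{\Delta_\epsilon}\in C_0([0,\infty),X_\epsilon)$ with
\begin{equation}\label{eq:coupling}
\Phi_t^{\cP_\epsilon}=\Phi_t^{\Delta_\epsilon}+\Phi_t^{\GFF_\epsilon},\qquad \Phi_0^{\cP_\epsilon}\sim\nu^{\cP_\epsilon},
\end{equation}
such that $\Phi_t^{\cP_\epsilon}$ is independent of $\Phi_0^{\GFF_\epsilon}-\Phi_t^{\GFF_\epsilon}$ for every $t>0$, and such that for every $p\in(0,\infty)$
\begin{align}
\sup_{\epsilon}\E\Big[\sup_{t\ge0}\|\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p\Big]&<\infty
&&\text{for }\alpha\in[0,2),\label{eq:all-scales}\\
\sup_{\epsilon}\E\Big[\sup_{t\ge t_0}\|\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p\Big]&<\infty
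&&\text{for }\alpha\in[0,4),\ t_0>0,\label{eq:large-scales}\\
\sup_{\epsilon}\E\Big[\|\Phi_t^{\Delta_\epsilon}-\Phi_0^{\Delta_\epsilon}\|_{H^\alpha}^p\Big]&\lesssim t^{p\theta}
&&\text{for }\alpha\in[0,2),\ 0<\theta<1-\alpha/2.\label{eq:small-scales}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.1]{BGH}. The four estimates stated there follow from \eqref{eq:all-scales} with $(\alpha,p)=(1,2)$, from \eqref{eq:large-scales} with $(\alpha,p)=(2,2)$, and from \eqref{eq:all-scales} and \eqref{eq:small-scales} with $p=2/L$, where $L\ge4$ depends on $N$. As $X_\epsilon$ has finite dimension, our paths lie in $C_0([0,\infty),H^{-\kappa})$ for all $\kappa>0$. Theorem~\ref{thm:main} shows in addition that the available moments do not deteriorate as the degree of $\cP$ grows.

The continuum measure $\nu^\cP$ is the weak limit of the measures $\nu^{\cP_\epsilon}$ as $\epsilon\to0$. The existence of this limit is classical \cite{GRS,GJ}, and we use it only for the following corollary.

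\begin{corollary}\label{cor:continuum}
There are processes $\Phi^\cP=\Phi^\Delta+\Phi^\GFF$, with paths in $C_0([0,\infty),H^{-\kappa}(\Omega))$ for all $\kappa>0$, such that $\Phi^\GFF$ is a decomposed GFF on $\Omega$ and $\Phi_0^\cP\sim\nu^\cP$. The independence statement and the bounds \eqref{eq:all-scales}--\eqref{eq:small-scales} hold for these processes, with the Sobolev norms of $\Omega$.
\end{corollary}

The idea of the proof is as follows. Take a decomposed GFF $\Phi$ and reweight its law by $Z^{-1}e^{-v_0(\Phi_0)}$. Then $\Phi_0\sim\nu^{\cP_\epsilon}$ by definition. A Gaussian integration by parts shows that, under the new law, $\Phi$ is the sum of a decomposed GFF and
\begin{equation}\label{eq:idea}
\Phi_t^{\Delta_\epsilon}=-\int_t^\infty\dot c_s\,\E\big[\nabla v_0(\Phi_0)\bigm|\Phi_\tau,\ \tau\ge s\big]\,ds .
\end{equation}
The force $\nabla v_0(\Phi_0)=\wick{\cP'(\Phi_0)}$ has bounded moments in $H^{-\kappa}$ under the GFF, and hence under $\nu^{\cP_\epsilon}$ by the Cauchy--Schwarz inequality and Nelson's estimate. Conditional expectations inherit these bounds. Finally, $\dot c_s$ gains $\beta$ derivatives at the price $s^{-\beta/2}$, which is integrable at $s=0$ when $\beta<2$.

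Couplings of the form \eqref{eq:coupling} were introduced for the sine-Gordon field by Bauerschmidt and Hofstetter \cite{BH}. The only earlier proof for $\cP(\phi)_2$ that we know of is the one in \cite{BGH}. There the potential is truncated, the Polchinski SDE is solved, and its drift is identified with a minimiser of a conditional Bou\'e--Dupuis problem, in the framework of \cite{BG20}. The minimiser is estimated on all scales and then on small scales, by expanding the potential around the Gaussian field and using product and interpolation inequalities in discrete Besov spaces. The truncation is then removed by compactness. Hofstetter \cite{Ho} follows the same variational strategy for the Liouville and sinh-Gordon models; see also \cite{HZ}. The process constructed here solves the same SDE without truncation, and none of these steps is required. We use no result of \cite{BGH}.

The ingredients of our proof are known. The drift in \eqref{eq:idea} is F\"ollmer's drift \cite{Fo}, and Proposition~\ref{prop:gff} is a version of his construction, proved in the manner of the innovations theorem of filtering theory. Its relation to the Polchinski flow is explained in \cite{BBD}. Lehec \cite{Le} bounded this drift by its terminal value, using the martingale property, to prove the Gaussian log-Sobolev inequality. In field theory, the conditional expectation of the force appears in the forward-backward equations of Barashkov and Gubinelli \cite{BG21}, who derive $H^1$ bounds for $\phi^4_2$ from a weak form of it, and in \cite{BCG,GM}. Estimating a Wick nonlinearity under the interacting measure through absolute continuity is an idea familiar from the work of Da Prato and Debussche \cite{DPD}. Lemma~\ref{lem:nelson} is Nelson's estimate \cite{Ne}, and we include a proof by his method. Our contribution is the observation that these facts combine to give all of Theorem~\ref{thm:main} directly.

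\subsection{Application to the maximum of the $\cP(\phi)_2$ field}

In \cite[Section 6]{BGH} the coupling is used to show that the centred maximum of the lattice field converges to a randomly shifted Gumbel law. We do not reprove that application. We only note that, since $\|f\|_{L^\infty}\lesssim\|f\|_{H^{3/2}}$, the case $p=1$ of \eqref{eq:all-scales} shows at once that the expected maxima under $\nu^{\cP_\epsilon}$ and $\nu^{\GFF_\epsilon}$ differ by $O(1)$.

\subsection{Notation}\label{ssec:notation}

We write $\int_{\Omega_\epsilon}f\,dx=\epsilon^2\sum_{x\in\Omega_\epsilon}f(x)$ and $\avg{f,g}=\int_{\Omega_\epsilon}fg\,dx$. Gradients and covariances refer to this inner product. Thus $\zeta$ has covariance $c$ if $\avg{f,\zeta}$ has variance $\avg{f,cf}$ for all $f\in X_\epsilon$, and $\EE_c$ denotes expectation over a centred Gaussian $\zeta$ with this covariance. The norm of $X_\epsilon$ is $\|f\|_{L^2}=\avg{f,f}^{1/2}$, and $\|c\|$ is the corresponding operator norm. For a random variable $F$, $\|F\|_p$ is the $L^p$ norm.

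Constants in $\lesssim$ and $\simeq$ may depend on $m$, $\cP$ and the exponents in the statement, but never on $\epsilon$ or on the scale. We usually omit $\epsilon$ from the notation.

\section{Discrete Sobolev spaces and the regularity of Wick powers}

\subsection{Fourier series and Sobolev norms}\label{ssec:fourier}

Let $\Omega_\epsilon^*=\{k\in2\pi\Z^2:-\pi/\epsilon<k_i\le\pi/\epsilon\}$, a group under addition modulo $2\pi/\epsilon$. For $f\in X_\epsilon$ set
\[
\hat f(k)=\int_{\Omega_\epsilon}f(x)e^{-ik\cdot x}dx,\qquad
\|f\|_{H^\alpha}^2=\sum_{k\in\Omega_\epsilon^*}(1+|k|^2)^\alpha|\hat f(k)|^2 .
\]
Then $f(x)=\sum_k\hat f(k)e^{ik\cdot x}$ and $\widehat{fg}=\hat f*\hat g$. The operator $A$ is the Fourier multiplier
\[
\lambda_k=m^2+\epsilon^{-2}\sum_{i=1}^2\big(2-2\cos(\epsilon k_i)\big)\in\Big[m^2+\frac4{\pi^2}|k|^2,\ m^2+|k|^2\Big].
\]
Consequently
\begin{equation}\label{eq:lambda}
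\|f\|_{H^\alpha}\simeq\|A^{\alpha/2}f\|_{L^2},\qquad
\sum_{k\in\Omega_\epsilon^*}\lambda_k^{-a}\lesssim1\quad\text{for every }a>1 .
\end{equation}

\subsection{Standard Gaussian facts}

The generating function in \eqref{eq:hermite} gives $\partial_yH_n=nH_{n-1}$ and the identities
\begin{equation}\label{eq:wick}
\E\big[H_n(U;\sigma^2)H_n(U';\sigma^2)\big]=n!\,\E[UU']^n,\qquad
\E\big[H_n(y+U;\tau^2+\sigma^2)\big]=H_n(y;\tau^2),
\end{equation}
where $U,U'$ are centred and jointly Gaussian, each of variance $\sigma^2$.

If $F\colon X_\epsilon\to\R$ is smooth and $F,\nabla F$ grow at most polynomially, then Gaussian integration by parts and the Gaussian Poincar\'e inequality \cite[Chapter 1]{Bo} read
\begin{equation}\label{eq:ibp}
\EE_c[\zeta F(\zeta)]=c\,\EE_c[\nabla F(\zeta)],\qquad
\operatorname{Var}F(\zeta)\le\EE_c\avg{\nabla F(\zeta),c\nabla F(\zeta)} .
\end{equation}
Finally, hypercontractivity \cite[Theorem 5.10 and Remark 5.11]{Ja} states that a polynomial $F$ of degree at most $n$ in jointly Gaussian variables satisfies
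\begin{equation}\label{eq:hyper}
\|F\|_p\le p^{n/2}\|F\|_2,\qquad p\ge2 .
\end{equation}

\subsection{Regularity of the force under the GFF}

\begin{lemma}\label{lem:wick}
For all $\kappa>0$ and $p\ge2$ we have $\EE_{c_\infty}\big[\|\nabla v_0(\zeta)\|_{H^{-\kappa}}^p\big]\lesssim1$.
\end{lemma}

\begin{proof}
Since $\nabla v_0(\zeta)=\sum_{n=1}^Nna_n\wick{\zeta^{n-1}}$, it is enough to bound $\xi=\wick{\zeta^n}$ for a fixed $n\ge1$. The covariance of $\zeta(x)$ and $\zeta(y)$ is $G(x-y)$, where $\hat G(k)=\lambda_k^{-1}$. By \eqref{eq:wick},
\[
\EE_{c_\infty}|\hat\xi(k)|^2=n!\,\widehat{G^n}(k)=n!\,\hat G^{*n}(k).
\]
Choose $r>\max(1,1/\kappa)$, let $r'$ be its conjugate exponent, and define $q>1$ by $n(1-1/q)=1/r$. H\"older's inequality and Young's convolution inequality on $\Omega_\epsilon^*$ give
\[
\sum_k\lambda_k^{-\kappa}\hat G^{*n}(k)
\le\|\lambda^{-\kappa}\|_{\ell^r}\|\hat G^{*n}\|_{\ell^{r'}}
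\le\|\lambda^{-\kappa}\|_{\ell^r}\|\lambda^{-1}\|_{\ell^q}^n\lesssim1,
\]
by \eqref{eq:lambda}. Now use Minkowski's inequality, and apply \eqref{eq:hyper} to the real and imaginary parts of $\hat\xi(k)$:
\[
\big\|\,\|\xi\|_{H^{-\kappa}}^2\big\|_{p/2}
\lesssim\sum_k\lambda_k^{-\kappa}\|\hat\xi(k)\|_p^2
\lesssim\sum_k\lambda_k^{-\kappa}\|\hat\xi(k)\|_2^2\lesssim1 .\qedhere
\]
\end{proof}

\section{A stochastic representation of $\cP(\phi)_2$}\label{sec:representation}

In this section $\epsilon$ is fixed and no uniformity is needed.

\subsection{Change of measure}\label{ssec:tilt}

Let $\Phi$ be the coordinate process on $C_0([0,\infty),X_\epsilon)$ and let $\cF^t=\sigma(\Phi_s:s\ge t)$. This filtration grows as $t$ decreases, and martingales are understood in that direction of time. Let $\P_0$ be the law of a decomposed GFF and define
\begin{equation}\label{eq:tilt}
d\P=Z^{-1}e^{-v_0(\Phi_0)}\,d\P_0 .
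\end{equation}
The corresponding expectations are $\E_0$ and $\E$. Under $\P$ we have $\Phi_0\sim\nu^{\cP_\epsilon}$.

The function $e^{-v_0}$ is a Schwartz function on $X_\epsilon$, because $N$ is even and $a_N>0$. In particular, polynomials in $\Phi_0$ are $\P$-integrable. Define the renormalised potential by
\[
e^{-v_t(\phi)}=\EE_{c_t}\big[e^{-v_0(\phi+\zeta)}\big],\qquad t\in[0,\infty].
\]
Writing $\zeta=c_t^{1/2}\eta$ with $\eta$ standard Gaussian and differentiating under the expectation, we see that $v_t(\phi)$ and its derivatives in $\phi$ are jointly continuous on $[0,\infty]\times X_\epsilon$. Hence
\[
g_t=\nabla v_t(\Phi_t),\qquad t\in[0,\infty],
\]
is a continuous adapted process.

\begin{lemma}\label{lem:martingale}
For every $t\in[0,\infty]$, almost surely,
\begin{equation}\label{eq:two-identities}
\E[\nabla v_0(\Phi_0)\mid\cF^t]=g_t,\qquad \E[\Phi_0-\Phi_t\mid\cF^t]=-c_tg_t .
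\end{equation}
In particular, $g$ is a $\P$-martingale.
\end{lemma}

\begin{proof}
Under $\P_0$ the increment $\Phi_0-\Phi_t$ is independent of $\cF^t$ and has covariance $c_t$. By Bayes' formula, its conditional law under $\P$ given $\cF^t$ is therefore the Gaussian law with covariance $c_t$ reweighted by $e^{v_t(\phi)-v_0(\phi+\zeta)}$, where $\phi=\Phi_t$. The two conditional expectations are thus
\begin{align*}
e^{v_t(\phi)}\EE_{c_t}\big[\nabla v_0(\phi+\zeta)e^{-v_0(\phi+\zeta)}\big]&=\nabla v_t(\phi),\\
e^{v_t(\phi)}\EE_{c_t}\big[\zeta\,e^{-v_0(\phi+\zeta)}\big]&=-c_t\nabla v_t(\phi).
\end{align*}
The first line is the derivative of the definition of $v_t$. The second follows from the first by integration by parts \eqref{eq:ibp}.
\end{proof}

\subsection{Recovering the Gaussian free field}

Since $\int_0^\infty\|\dot c_s\|\,ds=m^{-2}<\infty$, we may define
\begin{equation}\label{eq:def}
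\Phi_t^{\cP}=\Phi_t,\qquad
\Phi_t^{\Delta}=-\int_t^\infty\dot c_sg_s\,ds,\qquad
\Phi_t^{\GFF}=\Phi_t^\cP-\Phi_t^\Delta .
\end{equation}
These processes are adapted and have paths in $C_0([0,\infty),X_\epsilon)$, and $\Phi^\Delta$ has finite variation.

\begin{proposition}\label{prop:gff}
Under $\P$ the process $\Phi^\GFF$ is a decomposed GFF, and $\Phi_0^\GFF-\Phi_t^\GFF$ is independent of $\cF^t$ for every $t$.
\end{proposition}

\begin{proof}
Since $g$ is a martingale,
\[
\E[\Phi_0^\Delta-\Phi_t^\Delta\mid\cF^t]=-\int_0^t\dot c_s\,\E[g_s\mid\cF^t]\,ds=-c_tg_t .
\]
Subtracting this from the second identity in \eqref{eq:two-identities} gives $\E[\Phi_0^\GFF\mid\cF^t]=\Phi_t^\GFF$. So $\Phi^\GFF$ is a continuous $\P$-martingale, started from $0$ at $t=\infty$. (To work in ordinary time, use the parameter $1/t$.)

Fix $f\in X_\epsilon$. Under $\P_0$, the quadratic variation of $\avg{f,\Phi}$ over $[t,\infty]$ is $\avg{f,(c_\infty-c_t)f}$. Quadratic variation is a limit in probability of sums of squared increments. It is therefore unchanged when we pass to $\P\ll\P_0$, and when we subtract the continuous finite variation process $\avg{f,\Phi^\Delta}$. As in L\'evy's characterisation of Brownian motion \cite[Theorem IV.3.6]{RY}, It\^o's formula now shows that
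\[
\exp\Big(i\avg{f,\Phi_t^\GFF}+\tfrac12\avg{f,(c_\infty-c_t)f}\Big)
\]
is a local martingale. It is bounded, so it is a martingale on $[0,\infty]$. Hence, for $0\le s\le t\le\infty$,
\[
\E\big[e^{i\avg{f,\Phi_s^\GFF-\Phi_t^\GFF}}\bigm|\cF^t\big]=e^{-\frac12\avg{f,(c_t-c_s)f}} .
\]
As $f$ is arbitrary and $\Phi^\GFF$ is adapted, both assertions follow.
\end{proof}

This already gives a coupling. The next lemma serves only to realise it on the probability space of a prescribed GFF.

\begin{lemma}\label{lem:strong}
There is a Borel map $S$ from $C_0([0,\infty),X_\epsilon)$ to itself such that $\Phi^\cP=S(\Phi^\GFF)$.
\end{lemma}

\begin{proof}
By \eqref{eq:def} we have $\Phi^\GFF=T(\Phi^\cP)$, where
\[
T(\varphi)_t=\varphi_t+\int_t^\infty\dot c_s\nabla v_s(\varphi_s)\,ds .
\]
On bounded sets $\nabla v_s$ is Lipschitz, uniformly in $s\in[0,\infty]$. So $T$ is continuous, and $T(\varphi)=T(\psi)$ implies
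\[
\|\varphi_t-\psi_t\|_{L^2}\le K\int_t^\infty\|\dot c_s\|\,\|\varphi_s-\psi_s\|_{L^2}\,ds
\]
for some $K=K(\epsilon,\varphi,\psi)<\infty$. Gronwall's inequality gives $\varphi=\psi$. A continuous injection between Polish spaces has a Borel image and a Borel inverse \cite[Theorem 15.1]{Ke}. Take $S=T^{-1}$ on the image and $S=0$ elsewhere.
\end{proof}

The same argument on $[t,\infty)$ shows that $\Phi_t^\cP$ is a measurable function of $(\Phi_s^\GFF)_{s\ge t}$. Thus $\Phi^\cP$ is the unique strong solution of the Polchinski SDE $T(\Phi^\cP)=\Phi^\GFF$.

\section{Moment estimate on the renormalised potential}

We now show that the martingale $g_t=\nabla v_t(\Phi_t)$ is bounded in $H^{-\kappa}$, uniformly in $\epsilon$. The first step is a bound on the density in \eqref{eq:tilt}.

\begin{lemma}[Nelson's estimate]\label{lem:nelson}
We have $Z\ge1$ and $\E_0[e^{-2v_0(\Phi_0)}]\lesssim1$.
\end{lemma}

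\begin{proof}
We work under $\P_0$ and write $V=v_0(\Phi_0)$. By \eqref{eq:wick} we have $\E_0[V]=0$, so $Z\ge1$ by Jensen's inequality. For $t\in(0,1]$ let $V_t=\E_0[V\mid\cF^t]$. We claim that, for a constant $K$ independent of $\epsilon$, $t$ and $r\ge2$,
\begin{equation}\label{eq:nelson}
V_t\ge-Kt^{-1/(4N)},\qquad \|V-V_t\|_r\le Kr^{N/2}t^{1/4}.
\end{equation}

For the first bound, \eqref{eq:wick} gives $V_t=\int_{\Omega_\epsilon}\sum_na_nH_n(\Phi_t(x);\sigma_t^2)\,dx$, where $\sigma_t^2$ is the variance of $\Phi_t(x)$. With $\delta=1/(2N^2)$, we get from \eqref{eq:lambda} that
\[
\sigma_t^2=\sum_k\frac1{\lambda_k(1+t\lambda_k)}\le t^{-\delta}\sum_k\lambda_k^{-1-\delta}\lesssim t^{-\delta}.
\]
Put $\rho=1+\sigma_t$, so that $\rho^N\lesssim t^{-1/(4N)}$. By homogeneity,
\[
\sum_{n=1}^Na_nH_n(\rho z;\sigma_t^2)=\rho^N\sum_{n=1}^Na_n\rho^{n-N}H_n(z;\sigma_t^2/\rho^2).
\]
The last sum is a polynomial in $z$ with leading term $a_Nz^N$ and uniformly bounded coefficients. It is therefore bounded below by a constant, which proves the first bound.

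For the second bound, apply the Poincar\'e inequality \eqref{eq:ibp} to $\Phi_0-\Phi_t$, conditionally on $\cF^t$. Since $c_t=(A+1/t)^{-1}\le t^{1/2}A^{-1/2}$, Lemma~\ref{lem:wick} gives
\[
\|V-V_t\|_2^2\le\E_0\avg{\nabla v_0(\Phi_0),c_t\nabla v_0(\Phi_0)}
\lesssim t^{1/2}\,\E_0\|\nabla v_0(\Phi_0)\|_{H^{-1/2}}^2\lesssim t^{1/2}.
\]
As $V-V_t$ is a polynomial of degree at most $N$ in $(\Phi_0,\Phi_t)$, \eqref{eq:hyper} completes the proof of \eqref{eq:nelson}.

Given $y\ge2$, take $t=y^{-4N}$ and $r=y^2$. Then $V_t\ge-Ky$ and $\|V-V_t\|_r\le K$, so Markov's inequality yields
\[
\P_0(V\le-2Ky)\le\P_0(|V-V_t|\ge Ky)\le y^{-y^2}.
\]
This tail bound is uniform in $\epsilon$ and decays faster than any exponential, so $\E_0[e^{-2V}]\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:force}
For $\kappa>0$ let $M_\kappa=\sup_{t\ge0}\|g_t\|_{H^{-\kappa}}$. Then $\E[M_\kappa^p]\lesssim1$ for every $p\in(0,\infty)$.
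\end{proposition}

\begin{proof}
We may assume $p\ge2$. By Lemma~\ref{lem:martingale}, $\|g_t\|_{H^{-\kappa}}$ is a continuous $\P$-submartingale with terminal value $\|\nabla v_0(\Phi_0)\|_{H^{-\kappa}}$. Doob's inequality and the Cauchy--Schwarz inequality give
\[
\E[M_\kappa^p]\lesssim\E\big[\|\nabla v_0(\Phi_0)\|_{H^{-\kappa}}^p\big]
\le Z^{-1}\,\E_0\big[e^{-2v_0(\Phi_0)}\big]^{1/2}\,\E_0\big[\|\nabla v_0(\Phi_0)\|_{H^{-\kappa}}^{2p}\big]^{1/2}.
\]
The right-hand side is bounded by Lemmas~\ref{lem:wick} and~\ref{lem:nelson}.
\end{proof}

\section{Proof of the coupling to the GFF}

\subsection{Estimates on the difference field: proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:gff} and Lemma~\ref{lem:strong}, if $\Phi^{\GFF_\epsilon}$ is any decomposed GFF, then the pair $(S(\Phi^{\GFF_\epsilon}),\Phi^{\GFF_\epsilon})$ has the law of $(\Phi^\cP,\Phi^\GFF)$ under $\P$. It therefore suffices to consider the processes \eqref{eq:def}. They satisfy \eqref{eq:coupling} by construction. The independence statement follows from Proposition~\ref{prop:gff}, since $\Phi_t^\cP$ is $\cF^t$-measurable.

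For $\beta\in[0,4]$, $\tau>0$ and $\lambda\ge m^2$ we have
\[
\frac{\lambda^{\beta/2}}{(1+\tau\lambda)^2}\lesssim\min(\tau^{-\beta/2},\tau^{-2}),
\]
because the denominator exceeds both $(\tau\lambda)^{\beta/2}$ and $(\tau\lambda)^2$. By \eqref{eq:pv} and \eqref{eq:lambda}, this bounds the norm of $\dot c_\tau\colon H^{-\kappa}\to H^\alpha$ when $\beta=\alpha+\kappa$. Inserting the bound in \eqref{eq:def}, we obtain for $\alpha\ge0$ and $\kappa>0$ with $\alpha+\kappa\le4$ the pathwise estimate
\begin{equation}\label{eq:pathwise}
\|\Phi_s^\Delta-\Phi_t^\Delta\|_{H^\alpha}\lesssim M_\kappa\int_s^t\min\big(\tau^{-(\alpha+\kappa)/2},\tau^{-2}\big)\,d\tau,
\qquad0\le s\le t\le\infty .
\end{equation}
Recall that $\Phi_\infty^\Delta=0$, and that all moments of $M_\kappa$ are bounded uniformly in $\epsilon$ by Proposition~\ref{prop:force}.

For \eqref{eq:all-scales}, take $\kappa\in(0,2-\alpha)$; the integrand is then integrable over $(0,\infty)$. For \eqref{eq:large-scales}, take $\kappa=4-\alpha$; the integral over $[t_0,\infty)$ equals $1/t_0$. For \eqref{eq:small-scales}, take $\kappa=2-\alpha-2\theta$; the integral over $[0,t]$ is at most $t^\theta/\theta$.
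\end{proof}

\subsection{Lattice convergence: proof of Corollary~\ref{cor:continuum}}

We identify $f\in X_\epsilon$ with the trigonometric polynomial $\sum_{k\in\Omega_\epsilon^*}\hat f(k)e^{ik\cdot x}$ on $\Omega$, which preserves every Sobolev norm. This polynomial may be complex because of the modes with $k_i=\pi/\epsilon$. Limits as $\epsilon\to0$ are real, since each fixed $k$ eventually satisfies $\hat f(-k)=\overline{\hat f(k)}$. The decomposed GFF on $\Omega$ is defined as on the lattice, with $A=-\Delta+m^2$.

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
We work in the Polish space $\mathcal C=\bigcap_{j\ge1}C_0([0,\infty),H^{-1/j}(\Omega))$.

Apply \eqref{eq:pathwise} with $\alpha=1$ and $\kappa=1/2$. On the event $M_{1/2}\le R$, the paths $\Phi^{\Delta_\epsilon}$ are bounded in $H^1$ and equicontinuous on $[0,\infty]$, uniformly in $\epsilon$. The embedding $H^1\subset L^2$ is compact, so the Arzel\`a--Ascoli theorem and Proposition~\ref{prop:force} show that $(\Phi^{\Delta_\epsilon})_\epsilon$ is tight in $\mathcal C$.

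For fixed $R$ and small $\epsilon$, the Fourier coefficients of $\Phi^{\GFF_\epsilon}$ with $|k|\le R$ are Brownian motions, independent up to the conjugation symmetry, run with the clocks $t\mapsto\lambda_k^{-1}(1+t\lambda_k)^{-1}$. These clocks converge uniformly, since $\lambda_k\to m^2+|k|^2$. By Doob's inequality, the remaining modes contribute at most
\[
4\sum_{|k|>R}(1+|k|^2)^{-\kappa}\lambda_k^{-1}\lesssim R^{-2\kappa}
\]
to $\E[\sup_t\|\Phi_t^{\GFF_\epsilon}\|_{H^{-\kappa}}^2]$, and the same bound holds in the continuum. Hence $\Phi^{\GFF_\epsilon}$ converges in law in $\mathcal C$ to the decomposed GFF on $\Omega$.

Let $(\Phi^\Delta,\Phi^\GFF)$ be a subsequential limit in law of the pairs $(\Phi^{\Delta_\epsilon},\Phi^{\GFF_\epsilon})$, and put $\Phi^\cP=\Phi^\Delta+\Phi^\GFF$. The law of $\Phi_0^\cP$ is the limit of the laws $\nu^{\cP_\epsilon}$, which is $\nu^\cP$. Independence is preserved by joint convergence in law. The functionals inside the expectations in \eqref{eq:all-scales}--\eqref{eq:small-scales} are nonnegative and lower semicontinuous on $\mathcal C$, so the bounds pass to the limit by the portmanteau theorem.
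\end{proof}

\end{document}
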